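\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\GG}{{\mathbb G}}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}

\title[A short proof of global Prym-Torelli for $r\ge 6$]{A short proof of the global Prym-Torelli theorem for ramified double coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Naranjo and Ortega that the Prym map $\cP_{g,r}$ is an embedding whenever $r\ge 6$ and $g>0$. The base locus of the polarization, multiplied by $2$, is a sum of Abel-Prym curves, and the covering is a restriction of the Gauss map of this sum. The argument also shows that every isomorphism between two such Prym varieties comes from an isomorphism of the coverings.
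\end{abstract}

\maketitle

\section{Introduction}

Let $\pi:D\lra C$ be a double covering of smooth irreducible complex projective curves with $r>0$ branch points, and let $g>0$ be the genus of $C$. Its Prym variety $P=\Ker(\Nm_\pi)\subset JD$ has dimension $g-1+\frac r2$. It inherits from $JD$ a polarization of type $\delta=(1,\ldots,1,2,\ldots,2)$, in which $g$ entries equal $2$. Letting $\pi$ vary in its moduli space one obtains the Prym map
\[
\cP_{g,r}:\cR_{g,r}\lra \cA^{\delta}_{g-1+\frac r2}.
\]

The generic injectivity of these maps was studied in \cite{nr}, \cite{mp}, \cite{mn} and \cite{no19}. Ikeda \cite{ik} then found that $\cP_{1,r}$ is injective for $r\ge 6$, and Naranjo and Ortega proved the following result in \cite[Theorem 1.1]{no22}.

\begin{thm}\label{main}
Let $g>0$ and $r\ge 6$. Then $\cP_{g,r}$ is an embedding: it is injective, and so is its differential at every point.
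\end{thm}

The word ``embedding'' has the same meaning here as in \cite{no22}. The proof given there is, to our knowledge, the only one covering all $g$. It starts from the description of the base locus of the polarization in \cite[Proposition 1.6]{no19}, which depends on Raynaud's theorem on theta divisors of semistable vector bundles of rank two \cite{ray}. A finite quotient of the base locus is then shown to be birational to the Brill-Noether locus $W^0_{\frac r2-2}(D)$, compatibly with the involutions. Finally, the covering is extracted from this birational class by Martens' extension of the Torelli theorem (\cite{mar}, \cite{ran}). The differential is treated with a theorem of Green and Lazarsfeld \cite{gl}.

The purpose of this note is to give a direct proof, which needs no vector bundles of higher rank, no birational model of the base locus and no Torelli theorem for Jacobians or symmetric products. Injectivity is obtained in the following more precise form.

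\begin{thm}\label{strong}
Let $\pi:D\lra C$ and $\pi':D'\lra C'$ be coverings in $\cR_{g,r}$, with $r\ge 6$. Every isomorphism $P\lra P'$ of their polarized Prym varieties is induced by an isomorphism $D\lra D'$ commuting with the covering involutions.
\end{thm}

The idea is as follows. Put $n=\frac r2-2$. Up to translation, multiplication by $2$ sends the base locus onto the sum $W$ of $n$ copies of the Abel-Prym curve. The tangent space to $W$ at the point given by a general divisor $E\in D^{(n)}$ remembers exactly the divisor $\pi_*E$. Fix $n-1$ points of $E$ at a ramification point and let the last one move: along this curve the Gauss map of $W$ is $\pi$ itself. Our main observation is that there is no need to single out this curve, because \emph{every} curve over which the fibers of the Gauss map have at most two points gives back $\pi$.

The use of the base locus, and its description, are due to Naranjo and Ortega \cite{no19}; we reprove what we need from Clifford's theorem. The use of Gauss maps in Torelli problems goes back to Andreotti \cite{an}. The closest precedent is \cite{ik}, where for $g=1$ the Gauss maps of the divisors in the polarizing pencil are restricted to the base locus, and the covering is found by projective duality from a distinguished member of the pencil. Here we take the Gauss map of $W$ itself, and neither branch divisors nor dual varieties appear.

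Section $2$ treats the differential of the Prym map, lists the textbook facts that we use, and computes the differential of the Abel-Prym maps. In Section $3$ this last computation is applied twice, first to the base locus and then to the Gauss map, and both theorems follow.

\section{Preliminaries}

We fix a covering $\pi:D\lra C$ with $r\ge 6$, with involution $\sigma$ and branch divisor $B$. Let $\eta$ be the square root of $\cO_C(B)$ which defines it. We put
\[
n=\frac r2-2\ge 1,\qquad H=\omega_C\otimes\eta,\qquad V=H^0(C,H).
\]
Then $\omega_D\cong\pi^*H$ and $\deg H=2g+n=g(D)-1$. In particular $h^1(H)=0$ and $\dim V=g+n+1$. For an effective divisor $F$ on $C$, we write $V(-F)\subset V$ for the space of sections vanishing on $F$.

\subsection{The differential of the Prym map}

By \cite[Proposition 4.1]{lo}, the differential of $\cP_{g,r}$ at $\pi$ is dual to the multiplication map
\[
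\mu:\Sym^2V\lra H^0(C,H^{2}).
\]
Since $\deg H\ge 2g+1$, this map is surjective by a classical argument of Castelnuovo, which we recall. The bundle $H$ embeds $C$ in $\PP^{g+n}$. By the general position theorem \cite[III.1]{acgh}, the divisor $Z$ of a general $s\in V$ consists of $2g+n$ distinct points, any $g+n$ of which are linearly independent. Given $z\in Z$, split the other $2g+n-1\le 2(g+n-1)$ points into two sets of at most $g+n-1$ points. Each set lies on a hyperplane missing $z$, so some quadric contains $Z\setminus\{z\}$ but not $z$. Hence the image of $\mu$ surjects onto $H^0(Z,H^2|_Z)$. It also contains $s\cdot V$, which is the kernel of the restriction to $Z$. This proves:

\begin{prop}\label{differential}
For $r\ge 6$, the differential of $\cP_{g,r}$ is everywhere injective.
\end{prop}

\subsection{Some standard facts}\label{facts}

For a) and b) below see \cite[\S\S 1--3]{mu} or \cite[Chapter 12]{bl}, for c) see \cite[\S 6.4]{bl}, and for d) see \cite[III.1]{acgh}.

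\begin{enumerate}
\item[a)] The map $\pi^*:JC\lra JD$ is an embedding, $P=(1-\sigma)JD$, and $JD=P+\pi^*JC$. In particular $\sigma$ acts as $-1$ on $P$.
\item[b)] If $\Theta$ is a theta divisor of $JD$, the line bundle $\cO(\Theta)|_P$ does not change when $\Theta$ is translated by a point of $\pi^*JC$. The kernel of the polarization of $P$ is $P\cap\pi^*JC$.
\item[c)] Let $\Xi$ be an ample line bundle on an abelian variety. Its theta group, formed by the liftings to $\Xi$ of the translations in the kernel of the polarization, acts irreducibly on $H^0(\Xi)$.
\item[d)] (Clifford's theorem.) Let $0\le e\le g-1$. A line bundle on $C$ of degree $2e$ with $h^0\ge e+1$ is trivial, canonical, or the $e$-th power of the $g^1_2$ of a hyperelliptic curve. In particular there are only finitely many such bundles.
\end{enumerate}

\subsection{The Abel-Prym maps}

For an effective divisor $E$ on $D$ we set
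\[
u(E)=\cO_D(E-\sigma E)\in P.
\]
This defines a morphism $u:D^{(k)}\lra P$ on each symmetric product. It is additive in $E$ and satisfies $u(\sigma E)=-u(E)$. The Abel-Prym curve $u(D)$ generates $P$ by a), and it contains $0$, the image of the ramification points.

Pull-back identifies $V$ with the anti-invariant part of $H^0(D,\omega_D)$, hence with the cotangent space of $P$ at any point. We say that $E$ is \emph{simple} if it contains no divisor $\pi^*x$ with $x\in C$ (compare \cite[p.~338]{mu}). The simple divisors form a dense open subset of $D^{(k)}$.

\begin{lem}\label{du}
If $E\in D^{(k)}$ is simple, then the annihilator in $V$ of the image of $du_E$ is $V(-\pi_*E)$, and
\[
\dim\Ker(du_E)=h^1(C,H(-\pi_*E)).
\]
\end{lem}

\begin{proof}
The map $u$ is the Abel-Jacobi map followed by $1-\sigma$. The codifferential of the former at $E$ is the restriction $H^0(\omega_D)\lra H^0(\omega_D|_E)$ (see \cite[IV.2]{acgh}), and that of the latter is twice the inclusion $V\subset H^0(\omega_D)$. So the annihilator consists of the $s\in V$ such that $\pi^*s$ vanishes on $E$. Since $E$ involves at most one point of each fiber, and no ramification point twice, this means that $s$ vanishes on $\pi_*E$. By Riemann-Roch, the rank of $du_E$ is then
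\[
h^0(H)-h^0(H(-\pi_*E))=k-h^1(H(-\pi_*E)).\qedhere
\]
\end{proof}

\section{Global Torelli: the covering as a Gauss map}

In this section we reconstruct $\pi$ from the irreducible subvariety
\[
W=u(D^{(n)})\subset P.
\]
All loci are taken with their reduced structure. We first show that the polarization determines $W$ up to translation. This is a form of \cite[Proposition 1.6]{no19}. Step 1 of the proof follows Mumford \cite[p.~334]{mu}. Step 2 takes the place of Raynaud's theorem \cite[Proposition 1.6.2]{ray}; it is the familiar dimension count for line subbundles of a rank two bundle, rewritten in terms of divisors on $D$.

\begin{prop}\label{base}
Let $\Xi$ be a line bundle representing the polarization of $P$. Multiplication by $2$ maps the base locus of $|\Xi|$ onto a translate of $W$.
\end{prop}

\begin{proof}
Fix a line bundle $L_0$ on $D$ with norm $H$; its degree is $g(D)-1$. The line bundles with norm $H$ are the $L=L_0\otimes a$ with $a\in P$. For $\alpha\in JC$ consider the theta divisor
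\[
\Theta_\alpha=\{a\in JD\mid h^0(L_0\otimes a\otimes\pi^*\alpha)>0\}.
\]
Any two choices of $\Xi$ differ by a translation, so we may take $\Xi=\cO(\Theta_0)|_P$.

\smallskip
\emph{Step 1. A point $a\in P$ is a base point of $|\Xi|$ if and only if $L=L_0\otimes a$ satisfies}
\begin{equation}\label{eff}
h^0(L\otimes\pi^*\alpha)>0\quad\text{for all }\alpha\in JC.
\end{equation}
We use the facts in \ref{facts}. By b), an equation of $\Theta_\alpha$ restricts to a section $\theta_\alpha$ of $\Xi$, defined up to a scalar. These sections are not all zero, because $JD=P+\pi^*JC$. The theta group permutes them up to scalars, because the kernel of the polarization lies in $\pi^*JC$. By c) they span $H^0(P,\Xi)$, and the assertion follows.

\smallskip
\emph{Step 2. A line bundle $L$ with norm $H$ satisfies \eqref{eff} if and only if}
\begin{equation}\label{form}
L\cong(\pi^*A)(E)\quad\text{for some }A\in\Pic^g(C),\ E\in D^{(n)}.
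\end{equation}
All line bundles of degree $g$ on $C$ are effective, so \eqref{form} implies \eqref{eff}. Suppose that \eqref{eff} holds and \eqref{form} fails. For each $\alpha\in JC$ we can write
\[
L\otimes\pi^*\alpha\cong\cO_D(\pi^*N+E),
\]
with $N$ effective and $E$ simple, and $e=\deg N$ is less than $g$ since \eqref{form} fails. Let $S_e\subset D^{(2g+n-2e)}$ be the locally closed set of simple divisors $E$ such that $L(-E)\cong\pi^*A_E$ for some $A_E\in\Pic^e(C)$. By a), $E\mapsto A_E$ is a morphism. We have just seen that the images of the maps
\[
S_e\times C^{(e)}\lra JC,\qquad (E,N)\longmapsto A_E^{-1}(N)\qquad (0\le e<g)
\]
cover $JC$. Hence $S\times C^{(e)}$ dominates $JC$ for some $e<g$ and some irreducible component $S$ of $S_e$. In particular $\dim S\ge g-e$.

For $E\in S$ we have $u(E)=L\otimes\sigma^*L^{-1}$, so $u$ is constant on $S$. Taking norms, we also have $H(-\pi_*E)\cong A_E^{2}$. Lemma \ref{du} now gives $h^1(A_E^2)\ge g-e$, that is, $h^0(A_E^2)\ge e+1$. By Clifford's theorem $A_E$ takes only finitely many values on $S$. Then the image of $S\times C^{(e)}$ has dimension at most $e<g$, a contradiction.

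\smallskip
To conclude, apply the map $a\mapsto L\otimes\sigma^*L^{-1}$, which on $P$ is multiplication by $2$ followed by a translation. It sends the base point given by \eqref{form} to $u(E)$. Every $E\in D^{(n)}$ occurs, since we can take for $A$ a square root of $H(-\pi_*E)$.
\end{proof}

Let $\GG$ be the Grassmannian of subspaces of codimension $n$ in $V$. For $F\in C^{(n)}$ the bundle $H(-F)$ has degree $2g$, so it is nonspecial and has no base points. Therefore $V(-F)$ has codimension $n$, and $F$ is its base divisor. Thus $F\mapsto V(-F)$ is an injective morphism $C^{(n)}\lra\GG$. It is a homeomorphism onto its image and is birational on every curve, and we use it to regard $C^{(n)}$ as a closed subset of $\GG$.

By Lemma \ref{du}, the map $u:D^{(n)}\lra P$ is an immersion at every simple divisor. So $\dim W=n$, and by the same lemma the conormal space of $W$ at $u(E)$ is $V(-\pi_*E)$ for general $E$. Let $\Gamma\subset P\times\GG$ be the closure of the graph of the Gauss map, which sends a smooth point of $W$ to its conormal space. Since $D^{(n)}$ is irreducible and complete, we get
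\begin{equation}\label{graph}
\Gamma=\{(u(E),\pi_*E)\mid E\in D^{(n)}\}.
\end{equation}
Let $\gamma:\Gamma\lra\GG$ be the projection. We call a closed irreducible curve $Y\subset\gamma(\Gamma)$ \emph{thin} if every fiber of $\gamma$ over $Y$ has at most two points. Note that $\Gamma$, $\gamma$ and the thin curves are defined in terms of $W\subset P$ alone.

\begin{prop}\label{thin}
Thin curves exist. If $Y$ is any thin curve, then $\gamma^{-1}(Y)$ has a unique irreducible component $X$ of dimension one, and the map induced by $\gamma:X\lra Y$ on the normalizations is isomorphic to $\pi:D\lra C$. The isomorphism can be chosen so that the composition $D\lra X\lra P$ is a translate of $u$.
\end{prop}

\begin{proof}
If $b$ is a branch point and $x\in C$, there are at most two effective divisors $E$ with $\pi_*E=x+(n-1)b$. So the curve $C+(n-1)b$ is thin by \eqref{graph}.

Let now $Y$ be any thin curve. Since $u$ is not constant on $D$, the set
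\[
T=\{\pi(p)\mid p\in D,\ 4u(p)=0\}\subset C
\]
is finite. We claim that a divisor $F\in Y$ has at most one point outside $T$, counted with multiplicity. Otherwise $F=\pi_*(p+q+E_1)$ with $E_1$ effective and $\pi(p),\pi(q)\notin T$. Replacing $p$ or $q$ by its conjugate, we see that the fiber over $F$, viewed in $P$, contains the points
\[
u(E_1)\pm u(p)\pm u(q).
\]
Changing one sign changes the point, as $2u(p)$ and $2u(q)$ are nonzero. The fiber has at most two points, so changing both signs must leave the point unchanged:
\[
2u(p)+2u(q)=0=2u(p)-2u(q).
\]
This gives $4u(p)=0$, a contradiction, and the claim is proved.

Thus $Y$ lies in the union of the finitely many curves $C+F_0$, with $F_0\in C^{(n-1)}$ supported on $T$, and so it is one of them. Choose an effective divisor $E_0$ with $\pi_*E_0=F_0$ and define
\[
j:D\lra\gamma^{-1}(Y),\qquad j(p)=\big(u(p)+u(E_0),\ \pi(p)+F_0\big).
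\]
If $\pi(p)\notin T$, the points $j(p)$ and $j(\sigma p)$ are distinct, hence they fill the fiber over $\pi(p)+F_0$. It follows that $j$ is generically injective and that $X=j(D)$ contains all but finitely many points of $\gamma^{-1}(Y)$. So $j:D\lra X$ and the map $C\lra Y$, $x\mapsto x+F_0$, are the normalizations, and the map induced by $\gamma$ is $\pi$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{strong}]
Let $f:P\lra P'$ be an isomorphism of polarized abelian varieties, and mark with a prime the objects attached to $\pi'$. By Proposition \ref{base}, $W'=f(W)+c$ for some $c\in P'$. The map $f+c$ and its differential give an isomorphism $\Gamma\lra\Gamma'$ compatible with $\gamma$ and $\gamma'$, so thin curves correspond to thin curves. Applying Proposition \ref{thin} to a pair of corresponding thin curves, we obtain an isomorphism $\varphi:D\lra D'$ such that $\varphi\sigma=\sigma'\varphi$ and $f\circ u-u'\circ\varphi$ is constant on $D$. In particular $\pi$ and $\pi'$ are isomorphic, which together with Proposition \ref{differential} proves Theorem \ref{main}.

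Moreover $u'\circ\varphi=\varphi_*\circ u$, so the homomorphism $f-\varphi_*:P\lra P'$ is constant on $u(D)$. This curve contains $0$ and generates $P$. Hence $f=\varphi_*$ on $P$, which proves Theorem \ref{strong}.
\end{proof}

\begin{rem}
As in \cite{no22}, the differential in Proposition \ref{differential} is taken on the local deformation spaces $U$ of $\pi$ and $U'$ of the polarized variety $P$. It is also injective on the Zariski tangent spaces of the coarse moduli spaces, which are locally $U/\Aut(\pi)$ and $U'/\Aut(P)$, where $\Aut(P)$ is the group of polarized automorphisms. Indeed, the map of local rings $\cO_{U'}\lra\cO_U$ is surjective, so it is surjective on the invariants of the finite group $\Aut(\pi)$, and this group maps onto $\Aut(P)$ by Theorem \ref{strong}.
\end{rem}

\end{document}
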